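\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{\textbf{Stability and long-lived gravitational modes of black holes in the deformed Ho\v{r}ava-Lifshitz gravity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The asymptotically flat black hole of the deformed Ho\v{r}ava-Lifshitz gravity was found to ring somewhat longer than the Schwarzschild one. That conclusion rests on test fields or on the linearized Einstein equations, and the effect disappears at large mass. Here we derive the perturbation equations from the Ho\v{r}ava-Lifshitz action itself, for both parities and all multipoles $\ell\ge2$, with all higher-derivative terms. The horizon turns out to reflect gravitational waves totally. Without the Cotton terms this is forced by regularity; with them, one further boundary condition has to be chosen. As a result, a black hole of large mass $M$ has towers of quasinormal modes with damping rate $-\ln(1-\Gamma_\ell)/(8M\ln\omega M^2)$ at leading order, where $\Gamma_\ell$ is the Schwarzschild grey-body factor and $\omega$ is the deformation parameter. Their lifetimes exceed the Schwarzschild one by an unbounded factor. We also prove that there are no growing modes for $\omega M^2\ge9/10$ at any Cotton coupling, while nearly extremal black holes are unstable if this coupling is small and nonzero.
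\end{abstract}

\section{Introduction}

In the theory of gravity proposed by Ho\v{r}ava \cite{Horava}, the ultraviolet behavior is improved by higher spatial derivatives, at the price of a preferred time slicing. Kehagias and Sfetsos \cite{KS} found a deformation of it with a Minkowski vacuum and an asymptotically flat black hole. The theory is known to have a strong coupling problem \cite{strong}, but this black hole remains a standard example for strong-field tests of Lorentz violation.

Konoplya \cite{Konoplya} and Chen and Jing \cite{Chen} computed its quasinormal modes for a Lorentz-invariant test scalar. In \cite{Konoplya} the modes are longer lived than in General Relativity (GR), with the fundamental damping rate lower by up to about $30\%$, and they return to the Schwarzschild values at large mass. Gravitational perturbations and stability were left there as an open problem. Varghese and Kuriakose \cite{VK} obtained a similar spectrum for axial perturbations and concluded that the black hole is stable, but they used the Einstein equations $\delta R_{\mu\nu}=0$. The same metric has been perturbed in the four-dimensional Gauss-Bonnet gravity \cite{EGB}, whose equations are again different. To our knowledge, its perturbation equations have not been derived from the Ho\v{r}ava-Lifshitz action.

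The higher derivatives matter even for a large black hole, because an infalling wave is blueshifted without bound in the preferred frame. This idea is due to Oshita and Afshordi \cite{OA}. They added a subluminal fourth-order term to the Regge-Wheeler equation as a toy model, imposed a no-flux condition, and found long-lived modes numerically (see also \cite{OAM} for a Lifshitz scalar). The kind of spectrum produced by a mirror placed near the horizon is also well known \cite{echo}.

Here we obtain the exact quadratic action of the theory around the black hole. From it we derive the mirror, its position and the resulting spectrum, and we answer the stability question outside a range of masses near extremality. Sec.~2 fixes the notation and Sec.~3 gives the quadratic action. Sec.~4 treats the boundary conditions, Sec.~5 the stability, and Sec.~6 the quasinormal modes.

\section{The black hole metric}

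For $\lambda=1$ and unit infra-red speed of light, the action of \cite{KS} is proportional to
\begin{equation}\label{action}
S=\int dt\,d^3x\sqrt g\,N\,(K_{ij}K^{ij}-K^2-V),\qquad
V=-R+\beta\Big(\mathcal E_{ij}\mathcal E^{ij}-\frac38R^2\Big),
\end{equation}
where $\mathcal E_{ij}=R_{ij}-\eta C_{ij}$. Here $K_{ij}$, $R_{ij}$ and $C^{ij}=\epsilon^{ikl}\nabla_k(R^j_l-\frac14R\delta^j_l)$ are the extrinsic, Ricci and Cotton tensors of a slice. In terms of the usual couplings, $\beta=\kappa^2/8\mu^2=2/\omega$ and $\eta=2/\mu w^2$. The black hole is
\begin{equation}
ds^2=-N^2dt^2+d\rho^2+r^2d\Omega^2,\qquad d\rho=dr/N,
\end{equation}
\begin{equation}
N^2=f=1+\omega r^2(1-W),\qquad W=\sqrt{1+2\beta M/r^3}.
\end{equation}
We take $\omega M^2>1/2$, so that the horizon $r_+=M+\sqrt{M^2-1/(2\omega)}$ is not degenerate, and put $\rho=0$ there. A prime means $d/dr$, and $\partial=d/d\rho$.

For a multipole $\ell\ge2$ let $L=\ell(\ell+1)$, $\nu=L-2\ge4$, and
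\begin{equation}
\gamma=-rW',\quad \zeta=\frac\gamma W,\quad \xi=\frac{6M}{rW},\quad \Lambda=\nu+\xi,\quad \Sigma=rW\Lambda=\nu rW+6M .
\end{equation}
These positive functions satisfy
\begin{gather}
\zeta=\tfrac32(1-W^{-2}),\qquad \xi=\tfrac32(1-f)(1+W^{-1})=2r^2\gamma/\beta,\qquad \Lambda=L+rf'-2f,\nonumber\\
r\gamma'=-(3-\zeta)\gamma,\qquad \Sigma'=\nu(W-\gamma),\qquad r\Sigma''=\nu\gamma(2-\zeta).\label{id}
\end{gather}

\section{Gravitational perturbations}

Let $Y$ be a real normalized spherical harmonic, with gradient $Y_A$ and trace-free Hessian $Y_{AB}$ on the unit sphere. Their squared norms are $L$ and $L\nu/2$, and the divergence of $Y_{AB}$ is $-\nu Y_A/2$. A star means contraction with $\epsilon_{AB}$, and a hat the trace-free tangential part. For orthonormal components, a pair $(x_1,x_2)$ stands for $x_1Y_A+x_2{}^*Y_A$ or $x_1Y_{AB}+x_2{}^*Y_{AB}$.

The spatial diffeomorphisms are fixed completely by the gauge \cite{RWZ}
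\begin{equation}\label{gauge}
dl^2=(1+2aY)d\rho^2+r^2(1+2bY)d\Omega^2+4rv\,{}^*Y_A\,d\rho\,d\theta^A .
\end{equation}
The perturbations of the lapse and shift are left free. To find the equations we may take all perturbations of compact support, and we write $\simeq$ for equality up to a total derivative. We define
\begin{gather}
s=a-rb',\qquad u=Ns/\Lambda,\qquad p=b+2Nu,\qquad q=\Sigma p,\nonumber\\
c=\eta L\nu v/r,\qquad y=\nu p+c,\qquad \psi=r(\Sigma'p-\gamma c)/\Sigma .
\end{gather}
The variable $q$ generalizes that of Moncrief \cite{Moncrief}.

\medskip\noindent\emph{Potential energy.}
We first rewrite $V$ exactly in terms of a quasi-local mass, in the spirit of Geroch's argument \cite{Geroch}. Let the spheres $r=\mathrm{const}$ have area element $\mathcal R^2d\Omega$, second fundamental form $\chi\delta_{AB}+\sigma_{AB}$ with $\sigma$ trace-free, and proper separation $\phi\,dr$. The index $\rho$ and the prime refer to their normal. Since the background is a stationary point of $S$ and ${}^*Y_A$ has no divergence, we may complete (\ref{gauge}) at second order so that the normal flow preserves $d\Omega$. Then $\mathcal R'=\phi\chi\mathcal R$. Put
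\[
\mathcal K=\tfrac12R-R_{\rho\rho},\quad \mathcal A=\tfrac12R_{\rho\rho}-\mathcal K,\quad F=1+\tfrac\beta2\mathcal K,\quad m=\mathcal R^3\big(\mathcal K+\tfrac\beta4\mathcal K^2\big).
\]
On the background $\phi=1/N$, $\chi=N/r$, $F=W$, $\beta\mathcal A=-\gamma$ and $m=2M$. As $C_{ij}$ is trace-free,
\begin{gather}
V=-2\big(FR_{\rho\rho}+\mathcal K-\tfrac\beta4\mathcal K^2\big)+\beta\mathcal W,\label{V}\\
\mathcal W=\tfrac32\eta^2C_{\rho\rho}^2-2\eta\mathcal AC_{\rho\rho}+2|\mathcal E_{\rho A}|^2+|\hat{\mathcal E}|^2 .\nonumber
\end{gather}
The normal component of the contracted Bianchi identity is
\[
\mathcal K'=\phi\chi(R_{\rho\rho}-2\mathcal K)-\phi\,\sigma\cdot\hat R+\phi^{-1}\nabla^A(\phi^2R_{\rho A}),
\]
where $\nabla_A$ is the derivative on the sphere. It turns (\ref{V}) into
\begin{equation}\label{exact}
\phi\mathcal R^2V=-\frac{2m'}{\mathcal R\chi}+\frac{2\mathcal R^2F}{\chi}\Big[\frac{\nabla^A(\phi^2R_{\rho A})}{\phi}-\phi\,\sigma\cdot\hat R\Big]+\beta\phi\mathcal R^2\mathcal W .
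\end{equation}

At first order $\delta\chi=-Ns/r$ and $\sigma=(0,-2v/r)$. The Gauss, Codazzi and Ricci equations give
\begin{gather}
k\equiv r^2\delta\mathcal K=\nu b+2fs=\nu p+2\xi Nu,\qquad \delta m=q,\nonumber\\
R_{\rho A}=r^{-2}(\Lambda u,\ \nu v),\qquad \hat R=r^{-2}\big(-a,\ 2\partial(rv)\big).
\end{gather}
The Cotton tensor obeys $C_{\rho\rho}=\nabla^A{}^*R_{\rho A}-\sigma\cdot{}^*\hat R$ exactly, and $C_{\rho A}={}^*(\nabla^B\hat R_{AB}-\frac12\nabla_A\mathcal K+\chi R_{\rho A})$ at first order. Together with $\nabla^iC_{iA}=0$, this yields
\begin{gather}
C_{\rho\rho}=\frac{L\nu v}{r^3},\qquad C_{\rho A}=\frac\nu{r^2}\Big(\partial v,\ \frac{a-b}{2r}\Big),\nonumber\\
\hat C=\frac1{r^2}\Big(2\partial(r\partial v)-\frac{Lv}r,\ \partial(a-b)\Big).
\end{gather}

Because $K_{ij}=0$ on the background, the lapse perturbation is a Lagrange multiplier for $\delta V=0$. By (\ref{exact}) and (\ref{V}), this constraint has the equivalent forms
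\begin{equation}\label{con}
q'+LWs=\gamma c,\qquad rp'=-\frac{Lu}N-\psi,\qquad -2r^2\delta\mathcal A=(3-\zeta)k-\zeta c .
\end{equation}
It fixes $u$ in terms of $p$ and $v$ without integration, so it can be substituted into the action. It implies $a-b=-(2r\partial u+p+\psi)$. Hence $\mathcal E_{\rho A}=\nu X/r^2$ and $\hat{\mathcal E}=2Z/r$, where
\begin{align}
X&=\Big(\frac{\Lambda u}\nu-\eta\partial v,\ \ v+\eta\partial u+\eta\frac{p+\psi}{2r}\Big),\nonumber\\
Z&=\frac1r\Big(\partial(ru-\eta r\partial v)+\frac{\psi+c/\nu}2,\ \ \partial(rX_2)\Big).\label{XZ}
\end{align}

Now we multiply (\ref{exact}) by the background lapse, integrate over the sphere and take the second order. Only first-order quantities are needed. Indeed, $N/\mathcal R\chi=1+(s-b)Y+\dots$, so the second-order part of $m$ gives a total derivative, and the divergences on the sphere can be integrated by parts. In the term $\phi\mathcal AC_{\rho\rho}$, the contribution of $\delta\phi$ cancels that of $\sigma\cdot{}^*\hat R$, whose integral is $L\nu va/r^3$. The potential energy per unit $r$ is therefore
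\begin{multline}\label{raw}
-2(s-b)q'+2LWrsb'-\frac{\beta L}{r^2}sk+2L\nu(W+\gamma)v^2\\
+\frac\beta{r^2}\Big[\frac{3c^2}{2W^2}+(3-\zeta)ck\Big]+2L\nu\beta\Big(\frac\nu{r^2}|X|^2+|Z|^2\Big).
\end{multline}
Here the term $\sigma\cdot\hat R$ gave $4L\nu Wv(rv)'\simeq2L\nu(W+\gamma)v^2$. From (\ref{id}) and (\ref{con}),
\begin{align*}
-2(s-b)q'+2LWrsb'&=-4L\Sigma uu'+\Big(1+\frac{r\Sigma'}\Sigma\Big)\frac{(q^2)'}\Sigma-2\gamma c\Big(\frac{r\Sigma'}\Sigma p+2rN'u\Big),\\
-\frac{\beta L}{r^2}sk&=-4L\gamma\Lambda u^2+\frac{\beta\nu\,(q^2)'}{2r^2W\Sigma}-\frac{\beta\nu\zeta}{r^2}cp,\\
\frac\beta{r^2}(3-\zeta)ck&=\frac{\beta\nu}{r^2}(3-\zeta)cp-4r\gamma'Ncu .
\end{align*}
The terms with $(q^2)'$ and those with $cu$ add up, respectively, to
\begin{gather*}
\Big(1+\frac{r\Sigma'}\Sigma+\frac{\beta\nu}{2r^2W}\Big)\frac{(q^2)'}{\Sigma}\simeq\Big(\frac{2r\Sigma'^2}\Sigma+\frac{3\beta\nu^2}{2r^2W^2}\Big)p^2,\\
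-4r(N\gamma)'cu\simeq4\eta L\nu\gamma\,\partial(uv)=4L\nu\gamma\Big(\frac{\Lambda u^2}\nu-v^2-uX_1+vX_2\Big)-2\gamma c(p+\psi).
\end{gather*}
With $\Phi=(u,v)$, expression (\ref{raw}) thus becomes $2L\nu\,\mathcal U$, where
\begin{multline}\label{U}
\mathcal U=(W-\gamma)|\Phi|^2-2\gamma(uX_1-vX_2)+\frac{\beta\nu}{r^2}|X|^2+\beta|Z|^2\\
+\frac1{L\nu}\Big[W\Lambda\psi^2+\gamma\Big(\nu p^2-py+\frac{3y^2}{2\xi W^2}\Big)\Big].
\end{multline}

\medskip\noindent\emph{Kinetic energy.}
We write the axial shift as $N^A=(2\dot h_2/r)\,{}^*Y^A$. The axial components of $K_{\rho A}$ and $\hat K$ are then $[\dot v-r\partial(\dot h_2/r)]/N$ and $-2\dot h_2/rN$.

The polar kinetic term is the extremum over $\pi^{ij}$ of
\[
\int d^3x\sqrt g\,\big[\pi^{ij}\dot g_{ij}-N(\pi_{ij}\pi^{ij}-\tfrac12\pi^2)\big],
\]
where the shift imposes $\nabla_j\pi^{ij}=0$. For $\pi_{\rho\rho}=\pi_0Y$, $\pi_{\rho A}=\pi_1Y_A$ and $\pi_{AB}=\pi_TY\delta_{AB}+\pi_2Y_{AB}$, this condition reads
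\[
\partial(r^2\pi_0)=2rN\pi_T+Lr\pi_1,\qquad \partial(r^3\pi_1)=r^2(\nu\pi_2/2-\pi_T).
\]
Its general solution has $\pi_2$ and $E=(\pi_0+2N\pi_1)/\Lambda$ arbitrary, with $\Lambda\pi_1/N=r(\Lambda E)'+2\Lambda E-\nu\pi_2$. Per unit $r$, the linear and quadratic terms in $\pi^{ij}$ are
\begin{align*}
\frac{2r^2}N(\pi_0\dot a+2\pi_T\dot b)&\simeq\frac{2r^2}N\big[\nu\pi_2\dot p+E(\Lambda r\dot p'+L\dot s)\big]\\
&=\frac{2r^2}N\big[\nu(\pi_2-E)\dot p+\zeta E\dot y\big],\\
r^2\Big(\frac{\pi_0^2}2-2\pi_0\pi_T+2L\pi_1^2+\frac{L\nu}2\pi_2^2\Big)&\simeq Lr^2\Big(\frac{\Lambda E\pi_1}N+\frac\nu2\pi_2^2\Big)\\
&\simeq\frac{Lr^2}2\big[\nu(\pi_2-E)^2+\zeta\xi E^2\big],
\end{align*}
where we used (\ref{con}) and $(r\xi)'=\zeta\xi$. The extremum is at
\begin{equation}\label{pi}
\pi_2-E=\frac{2\dot p}{LN},\qquad E=\frac{2\dot y}{L\xi N}.
\end{equation}

Put $h_1=-rp/L$ and $h=(h_1,h_2)$. The full quadratic action is then
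\begin{equation}\label{S2}
S_2=2L\nu\int dt\,d\rho\,\Big(\frac{\mathcal T[\dot h,\dot v]}N-N\mathcal U\Big),
\end{equation}
\begin{equation}\label{T}
\mathcal T[h,v]=\mathcal T_0+\frac{r^2}\nu\Big(v-r\partial\frac{h_2}r\Big)^2,\qquad \mathcal T_0=|h|^2+\frac{\beta y^2}{2L^2\nu W}.
\end{equation}
It describes two gravitational degrees of freedom, which are coupled when $\eta\ne0$. The kinetic energy is positive for all values of the parameters.

\section{Boundary conditions}

For the time dependence $e^{-i\tilde\omega t}$, $\tilde\omega\neq0$, the radial equations follow from the Lagrangian
\begin{multline}\label{L}
\mathcal L=N\mathcal U-\frac{\tilde\omega^2}N\mathcal T_0+2\Pi_1\Big[\partial h_1-u-\frac NL(\psi-p)\Big]\\
+2\Pi_2\Big[\partial h_2-v-\frac Nrh_2\Big]+\frac{\nu N\Pi_2^2}{\tilde\omega^2r^2},
\end{multline}
in which $h$, $\Phi$ and $\Pi$ are independent. The multiplier $\Pi_1$ imposes (\ref{con}), and eliminating $\Pi_2$ restores (\ref{T}). We use (\ref{con}) to remove $\partial h_1$ from $Z$. Then $Z=\partial\Phi+\eta\mathsf J\partial^2\Phi$ plus terms linear in $h_1$, $\Phi$ and $\eta\partial\Phi$, where $\mathsf J(u,v)=(-v,u)$.

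The equations form a Hamiltonian system in $\rho$. Its coordinates are $\mathbf Q=(h,\Phi,\partial\Phi)$ for $\eta\ne0$ and $\mathbf Q=(h,\Phi)$ for $\eta=0$, so its order is $2d=12$ or $8$. With $\mathbf P$ the conjugate momenta and the quadratic forms understood as Hermitian, every solution obeys
\begin{equation}\label{energy}
\partial(\bar{\mathbf Q}\cdot\mathbf P)=2\,(N\mathcal U-\tilde\omega^2\mathcal T/N).
\end{equation}

The momentum $P_*$ of the last two coordinates is a constant invertible matrix times $NZ$. The only part of the Hamiltonian that is singular at the horizon is $(\mathrm{const}\,|P_*|^2+\tilde\omega^2\mathcal T_0)/N$. It depends only on $P_*$, $h$ and $\eta v$, whose mutual Poisson brackets vanish. So the system has a simple pole at $\rho=0$, with a residue $\mathsf N$ such that $\mathsf N^2=0$. By the Frobenius theorem \cite{CL}, all solutions have the form
\[
(\mathbf Q,\mathbf P)=\mathsf F(\rho)(1+\mathsf N\ln\rho)\,\mathbf w,\qquad \mathsf F(0)=1,
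\]
where $\mathbf w$ is constant and $\mathsf F$ is analytic in $\rho$ and in the parameters. Thus the usual ingoing wave, an imaginary power of $\rho$, \emph{does not exist}.

If $\mathsf N\mathbf w\ne0$, one of $h$, $y$, $NZ$ has a nonzero limit at the horizon. Then $K_{ij}$ or $\mathcal E_{ij}$ diverges like $1/\rho$, see (\ref{pi}), and the energy is infinite. A regular solution is therefore analytic and satisfies
\begin{equation}\label{bc1}
h=0,\qquad NZ=0,\qquad \eta v=0\qquad\text{at }\rho=0 .
\end{equation}
For $\eta=0$ these are the four conditions required, and there is no freedom. For $\eta\ne0$ they are five out of six. As the sixth we \emph{assume}
\begin{equation}\label{bc2}
\eta u=0\qquad\text{at }\rho=0 .
\end{equation}
Together with (\ref{bc1}), it says that $\delta\chi=\sigma=0$, so the horizon stays totally geodesic in the slice. We call solutions obeying (\ref{bc1}) and (\ref{bc2}) regular. They have $\bar{\mathbf Q}\cdot\mathbf P=0$ at $\rho=0$. For real $\tilde\omega$ the conserved flux $\mathrm{Im}\,\bar{\mathbf Q}\cdot\mathbf P$ therefore vanishes: the horizon absorbs nothing, at any mass.

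At infinity the coefficients of the system tend to constants, and the limiting wave numbers obey
\begin{equation}
\tilde\omega^2=k_\rho^2+\beta k_\rho^4(1\pm\eta k_\rho)^2 .
\end{equation}
For $\mathrm{Im}\,\tilde\omega>0$ none of them is real, so solutions of finite energy decay exponentially. The outgoing condition is the analytic continuation of this decay. For the frequencies near the positive axis considered in Sec.~6, it means decay along a ray that leaves a large fixed $\rho_0$ at a small positive angle to the real axis. Quasinormal modes are the regular outgoing solutions.

\section{Stability}

For a growing mode, (\ref{energy}) gives $U=\tilde\omega^2T$, where $U=\int N\mathcal U\,d\rho$ and $T=\int\mathcal T\,d\rho/N>0$. This is impossible if $\mathcal U\ge0$, since $\mathrm{Im}\,\tilde\omega>0$. Outside the horizon
\[
1<W\le W_+=1+\frac1{\omega r_+^2}<3,\qquad \xi\le\frac32\Big(1+\frac1W\Big).
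\]
Hence $\xi W^2<18<6\nu$, and the form in $(p,y)$ in (\ref{U}) is always positive definite. Only the first three terms of (\ref{U}) need attention.

If $\eta=0$, then $X=(\Lambda u/\nu,v)$, and these terms equal $(W+\gamma+\beta\nu/r^2)|\Phi|^2$. Thus \emph{without the Cotton terms there are no growing modes with $\ell\ge2$, at any mass.}

For general $\eta$, we use $\beta\nu/r^2=2\gamma\nu/\xi$. The three terms are positive definite in $(\Phi,X)$ when $2\nu(1-\zeta)>\zeta\xi$, and since $\nu\ge4$ it is enough that $\zeta(8+\xi)<8$. For $W\le7/5$,
\[
\zeta(8+\xi)\le\frac34\Big(1-\frac1{W^2}\Big)\Big(19+\frac3W\Big)\le\frac{2664}{343}<8,
\]
because the middle expression increases with $W$ in this range. Now $W_+$ decreases with $\omega M^2$ and equals $7/5$ at $\omega M^2=9/10$. Thus \emph{for $\omega M^2\ge9/10$ there are no growing modes with $\ell\ge2$, at any Cotton coupling.}

\medskip
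Some restriction on the mass is necessary. Consider a circularly polarized wave with wave number $1/\eta$, for which $R_{ij}$ and $\eta C_{ij}$ nearly cancel. Let $\varphi$ be real and smooth, with compact support outside the horizon, and take
\[
h_1=\eta\varphi\sin(\rho/\eta),\qquad h_2=0,\qquad v=\varphi\sin(\rho/\eta)-\eta\varphi_1\cos(\rho/\eta).
\]
By (\ref{con}), the term of order $\eta$ in $u$ is a multiple of $\sin(\rho/\eta)$ that does not involve $\varphi_1$. We choose $\varphi_1$ to be its coefficient. Then $u+iv=(\varphi-i\eta\varphi_1)e^{i\rho/\eta}+\eta^2\varphi_2\cos(\rho/\eta)$, with $\varphi_{1,2}$ independent of $\eta$. As $\eta\to0$, the quantities $p$, $y$, $\psi$ and $X_2$ are $O(\eta)$, while
\[
X_1=\xi u/\nu+O(\eta),\qquad Z_1+iZ_2=-e^{i\rho/\eta}\partial\varphi+O(\eta).
\]
The two terms with $X_1$ in (\ref{U}) cancel in the limit, because $\beta\xi=2r^2\gamma$. So for every $\ell$
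\begin{equation}\label{Q}
U\to\int\big[(W-\gamma)\varphi^2+\beta f\varphi'^2\big]dr .
\end{equation}

For the extremal black hole, $W=3$ and $\gamma=4$ at the horizon, and $\beta f=\frac43x^2+O(x^3)$ with $x=r-M$. Take $\varphi=x^{-1/2}G(\ln x)$ and translate the support of $G$ towards $-\infty$. The integral (\ref{Q}) tends to
\[
\int\Big[\frac43\Big(\frac{dG}{d\ln x}\Big)^2-\frac23G^2\Big]d\ln x,
\]
which is negative for a wide enough $G$. Fix a $\varphi$ that makes (\ref{Q}) negative. By continuity it does so also for $\omega M^2$ slightly above $1/2$, and then $U<0$ for small $\eta\ne0$.

It remains to obtain a growing mode from this negative energy, which we do by an argument of the Birman-Schwinger type. Take $r_1>r_+$ with $W(r_1)<7/5$, and let $B=C\int_{r<r_1}|\Phi|^2dr$. For large $C$, the integrand of $U+B$ is non-negative, and for $r<r_1$ it controls $\Phi$, $X$, $Z$, $p$ and $y$. Complete the smooth fields $(h,v)$ of compact support in the norm $(U+B+T)^{1/2}$.

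Since $\eta\ne0$, by (\ref{XZ}) this norm bounds $\int\rho\,(|\Phi|^2+|\partial\Phi|^2+|\partial^2\Phi|^2)\,d\rho$ over $r<r_1$. Hence it bounds $\sup|\Phi|$ there, and (\ref{bc2}) survives the completion. Also, $B$ is a compact form, by the Rellich theorem for radial functions on a disc. Therefore
\[
\mathcal M(\Omega)=\max\frac{B}{U+B+\Omega^2T}
\]
is attained and is continuous for $\Omega>0$. It exceeds one for small $\Omega$, because $U$ takes a negative value. It tends to zero as $\Omega\to\infty$, because maximizers with unit denominator have $T\to0$ and so tend weakly to zero.

At some $\Omega$ we thus have $\mathcal M=1$, and the maximizer is a stationary point of $U+\Omega^2T$. It solves the radial equations with $\tilde\omega=i\Omega$. Having finite energy, it obeys (\ref{bc1}) and decays at infinity. Thus \emph{for $\omega M^2$ close enough to $1/2$, each multipole $\ell\ge2$ has an exponentially growing mode for all sufficiently small $\eta\ne0$.}

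\section{Quasinormal modes}

We now fix the couplings and $\ell$, and let the mass grow. In units $M=1$ this means $\beta=\epsilon^2$ and $\eta=\hat\eta\epsilon$, with $\epsilon\to0$ at fixed $\hat\eta$. The frequency stays near a compact interval of the positive axis. Put
\[
\tau=\rho/\epsilon,\quad D=d/d\tau,\quad \mathcal D=D+\hat\eta\mathsf JD^2,\quad \alpha=\epsilon/N,\quad \Psi=N\Phi .
\]

\noindent\emph{The outer region.}
Consider the contour made of the segment $\epsilon\tau_0\le\rho\le\rho_0$ and the ray of Sec.~4, where $\tau_0$ is large and fixed. On it $\alpha=O(1/\tau_0)$ and $D\alpha=O(\alpha^2)$. At given $\rho$, the functions $r$ and $N$ differ from the Schwarzschild ones by factors $1+O(\epsilon^2)$. By (\ref{U}),
\[
\mathcal U=|\Phi|^2+\frac{L\nu}{r^2\Lambda}h_1^2+|\mathcal D\Phi+\epsilon\,l_1|^2+\epsilon^2l_2,
\]
where $l_1$ is linear and $l_2$ quadratic in $(h_1,\Phi,\hat\eta D\Phi)$. Their coefficients are bounded together with their $\rho$-derivatives.

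Introduce the slow variables $\mathbf x=(h,\Pi)$ and the fast variables $\mathbf z=(\Psi-\Pi,D\Psi,D^2\Psi,D^3\Psi)$, omitting the last two entries if $\eta=0$. Commuting $D$ with $N$ costs a factor $\alpha$. So, up to terms $O(\alpha)$ linear in $\mathbf x$ and $\mathbf z$, the equations following from (\ref{L}) are
\begin{gather}
(\partial_*-g_1)h_1=\Psi_1,\qquad (\partial_*+g_1)\Pi_1=\Big(\frac{L\nu f}{r^2\Lambda}-\tilde\omega^2\Big)h_1,\nonumber\\
(\partial_*-g_2)h_2=\Psi_2-\frac{\nu f\,\Pi_2}{\tilde\omega^2r^2},\qquad (\partial_*+g_2)\Pi_2=-\tilde\omega^2h_2,\label{slow}\\
(1-\mathcal D^2)\Psi=\Pi .\label{fast}
\end{gather}
Here $g_1=f\xi/r\Lambda$ and $g_2=f/r$, all coefficients are the Schwarzschild ones, and $\partial_*=d/dr_*$ with $r_*=r+2\ln(r/2-1)$.

For $\Psi=\Pi$ we write (\ref{slow}) as $\partial_*\mathbf x=\mathsf A\mathbf x$. This system reduces to wave equations for $h_1$ and $\Pi_2$ with the potentials
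\[
\frac{f}{r^2\Lambda^2}\Big(L\nu^2+\nu^2\xi+\nu\xi^2+\frac{\xi^3}3\Big),\qquad \frac f{r^2}(L-\xi),\qquad \xi=\frac6r .
\]
These are the Zerilli and Regge-Wheeler potentials \cite{RWZ}, which is a check on Sec.~3. Their outgoing solutions can be normalized so that
\begin{equation}\label{R}
h\to(e^{i\tilde\omega r_*}+\mathsf R\,e^{-i\tilde\omega r_*})\,\mathbf b,\qquad r_*\to-\infty,\qquad \mathbf b\in\mathbb C^2,
\end{equation}
with $\mathsf R$ diagonal. The two potentials have the same transmission probability $\Gamma_\ell(\tilde\omega)$ \cite{Chandra}. So for real $\tilde\omega$ the matrix $\mathsf R$ is $\sqrt{1-\Gamma_\ell}$ times a unitary one.

Next we control the fast variables. Equation (\ref{fast}) has the form $D\mathbf z=\mathsf H\mathbf z+O(\alpha)$ with a constant matrix $\mathsf H$. On $e^{i\varkappa\tau}$ the operator $1-\mathcal D^2$ has the eigenvalues $1+\varkappa^2(1\pm\hat\eta\varkappa)^2$, which are real polynomials without real roots. Hence $\mathsf H$ has $d-2$ eigenvalues on each side of the imaginary axis. We take the angle of the ray small enough to preserve this splitting.

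The subspace $\mathbf z=\mathsf G\mathbf x$ is invariant if $D\mathsf G-\mathsf H\mathsf G$ equals a certain quadratic polynomial in $\mathsf G$, whose coefficients are $O(\alpha)$. Invert $D-\mathsf H$ by its exponentially decaying Green function. For large $\tau_0$ this gives a contraction in the norm $\sup|\mathsf G/\alpha|$. So there is a solution $\mathsf G=O(\alpha)$, analytic in $\tilde\omega$. On this slow subspace, and transversally to it,
\begin{equation}\label{split}
\partial_*\mathbf x=(\mathsf A+O(\alpha))\,\mathbf x,\qquad D(\mathbf z-\mathsf G\mathbf x)=(\mathsf H+O(\alpha))(\mathbf z-\mathsf G\mathbf x).
\end{equation}

A splitting into exponentially growing and decaying solutions persists under uniformly small changes of the coefficients, and the decaying subspace changes continuously \cite{Coppel}. The outgoing solutions are therefore spanned by $d-2$ rapidly decaying solutions and two slow ones, all analytic in $\tilde\omega$. Since $\alpha=O(\epsilon)$ on the ray, the slow pair tends at $\rho_0$ to the Schwarzschild pair (\ref{R}).

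Near the horizon $r_*=2+4\ln(\rho/4)+O(\rho^2)$, that is, $r_*\approx4\ln\tau-\Delta t/2$. With the mass restored,
\begin{equation}\label{dt}
\Delta t=4M\big[\ln(8\omega M^2)-1\big].
\end{equation}
If $\mathrm{Im}\,\tilde\omega=O(1/\Delta t)$, the fundamental matrix of $\partial_*\mathbf x=\mathsf A\mathbf x$ and its inverse are bounded on the segment, uniformly in $\epsilon$. Also $\int\alpha\,dr_*=O(1/\tau)$ over the interval from $\epsilon\tau$ to $\rho_0$. By the Gronwall inequality, the slow outgoing solutions, multiplied by $e^{i\tilde\omega\Delta t/2}$, have at fixed $\tau$ the form
\begin{equation}\label{out}
h=\big(\tau^{4i\tilde\omega}+e^{i\tilde\omega\Delta t}\,\mathsf R\,\tau^{-4i\tilde\omega}\big)\mathbf b+O(1/\tau)+o(1),\qquad\epsilon\to0,
\end{equation}
with the corresponding expression for $\Pi$.

\medskip\noindent\emph{The inner region.}
In the variables $\tau$, $h$, $\epsilon\Phi$ and $\Pi$, the expression $\mathcal L\,d\rho$ is analytic in $\epsilon$ at $\epsilon=0$, and $N/\epsilon\to\tau/4$. The limiting equation is
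\begin{equation}\label{rindler}
-\tau D\,(\tau-\mathcal D\tau\mathcal D)\,Dh=16\tilde\omega^2h .
\end{equation}
By the Frobenius representation, the regular solutions converge to those of (\ref{rindler}) on bounded intervals of $\tau$. The construction (\ref{split}) applies to (\ref{rindler}) as well, with $\alpha=4/\tau$. The slow and the rapidly decaying subspaces at $\tau_0$ converge to those of (\ref{rindler}), because the Green function decays exponentially. For real $\tilde\omega$ the slow solutions of (\ref{rindler}) are labelled by their asymptotics
\begin{equation}\label{ab}
h=\mathbf a\,\tau^{-4i\tilde\omega}+\mathbf b\,\tau^{4i\tilde\omega}+O(1/\tau).
\end{equation}

By (\ref{energy}), a regular solution of (\ref{rindler}) can decay rapidly only if $\tilde\omega^2$ is real. The existence of such a solution is an analytic condition on $\tilde\omega$, so it holds at most on a discrete set. Let $\mathcal Z$ be the discrete set of positive frequencies where either this happens or $\Gamma_\ell=1$.

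For real $\tilde\omega\notin\mathcal Z$, the $d$ regular solutions and the $d+2$ solutions without rapid growth have a common subspace of dimension at least two. On this subspace the map to $(\mathbf a,\mathbf b)$ is injective. The flux at large $\tau$ is $2\tilde\omega(|\mathbf b|^2-|\mathbf a|^2)$, and it must vanish. So the dimension is exactly two, and
\begin{equation}\label{S}
\mathbf b=\mathsf S(\tilde\omega)\,\mathbf a\qquad\text{with $\mathsf S$ unitary.}
\end{equation}

For $\eta=0$ one can find $\mathsf S$ explicitly. Let $\tilde h(\varsigma)$ be the Laplace transform of a regular bounded solution, and put $\mathcal Q=\varsigma\sqrt{1-\varsigma^2}$. Then (\ref{rindler}) becomes $(\mathcal Q\,d/d\varsigma)^2(\mathcal Q\tilde h)=-16\tilde\omega^2\mathcal Q\tilde h$. Finiteness of $\tilde h$ at $\varsigma=1$ selects $\mathcal Q\tilde h\propto\sin(4\tilde\omega\,\mathrm{arcsech}\,\varsigma)$. Comparing its behavior as $\varsigma\to0$ with the transform of (\ref{ab}), we get
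\begin{equation}
\mathsf S=-4^{4iM\tilde\omega}\,\frac{\Gamma(1-4iM\tilde\omega)}{\Gamma(1+4iM\tilde\omega)}\qquad(\eta=0).
\end{equation}

\medskip\noindent\emph{The spectrum.}
The quasinormal frequencies are the zeros of the determinant formed at $\tau_0$ from the $d$ regular and the $d$ outgoing solutions. Put $\tilde\omega=(2\pi n+\varpi)/\Delta t$ with $n$ an integer. Let $\epsilon\to0$ in such a way that $2\pi n/\Delta t$ tends to a positive frequency outside $\mathcal Z$.

By the dimension count above, the regular solutions of (\ref{rindler}) and those without rapid growth together span all its solutions. So by (\ref{out}) and (\ref{S}), the determinant tends to a nonzero constant times
\[
\det\big(1-e^{i\varpi}\,\mathsf S\mathsf R\big),
\]
locally uniformly in $\varpi$. The eigenvalues of $\mathsf S\mathsf R$ are $\sqrt{1-\Gamma_\ell}\,e^{i\theta_j}$, $j=1,2$, with real phases $\theta_j$. By the Hurwitz theorem the zeros converge, with their multiplicities. Since the limiting frequency was arbitrary, compactness makes the convergence uniform, and we arrive at the main result.

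\emph{Let $I$ be a compact interval of positive values of $M\tilde\omega$ that avoids $\mathcal Z$, and let $C$ be a sufficiently large constant. As $M\to\infty$ at fixed couplings and $\ell\ge2$, the quasinormal modes with $M\,\mathrm{Re}\,\tilde\omega\in I$ and $|\mathrm{Im}\,\tilde\omega|\le C/\Delta t$ form exactly two towers,}
\begin{equation}\label{main}
\tilde\omega_{nj}=\frac1{\Delta t}\Big[2\pi n-\theta_j+\frac i2\ln(1-\Gamma_\ell)+o(1)\Big],\qquad j=1,2 .
\end{equation}
\emph{Here $\Delta t$ is given by (\ref{dt}), $\theta_j$ and $\Gamma_\ell$ are taken at the frequency $2\pi n/\Delta t$, and the error is uniform in $n$.}

Thus $M\,\mathrm{Im}\,\tilde\omega\to0$, and the numbers $M\tilde\omega$ accumulate at every point of the positive axis. The Cotton coupling enters (\ref{main}) only through the phases. The same is true of the choice (\ref{bc2}): if the momentum conjugate to $u$ is set to zero instead, the flux still vanishes, and the derivation of this section is unchanged.

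\section{Conclusions}

We have derived the quadratic action (\ref{S2}) for all gravitational perturbations with $\ell\ge2$ of the Kehagias-Sfetsos black hole. With the boundary conditions of Sec.~4, it leads to the following results.

1) The horizon reflects gravitational waves totally, and large black holes have the quasinormal modes (\ref{main}). Their lifetimes exceed that of the Schwarzschild fundamental mode by a factor of order $\ln\omega M^2$. This factor grows without bound in the same regime where the corrections found in \cite{Konoplya,VK} vanish.

2) There are no growing modes for $\omega M^2\ge9/10$ at any Cotton coupling, and none at any non-extremal mass if the Cotton terms are absent.

3) Nearly extremal black holes are unstable when the Cotton coupling is small and nonzero. This instability is not seen in the treatment of \cite{VK}.

The spectrum (\ref{main}) is that of a lossless mirror at a proper distance of order $\omega^{-1/2}$ from the horizon. By analogy with \cite{echo}, one expects an ordinary ringdown followed by echoes at intervals $\Delta t$, with amplitudes that do not decrease as $\omega$ grows. We have not computed the time-domain signal. If this expectation holds, searches for echoes can test these black holes at values of $\omega$ for which the corrections to lensing are negligible.

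Several questions remain open. For $\eta\neq0$, regularity leaves one condition at the horizon free, and we have not studied dissipative choices of it. The exact stability boundary in the range $1/2<\omega M^2<9/10$ is not determined, and the multipoles $\ell=0,1$ were not considered. Our analysis is linear, so it does not address the strong coupling problem \cite{strong}. Finally, it relies on the static preferred slicing of this solution, and does not carry over to black holes of the extended Ho\v{r}ava theory, whose slices cross the Killing horizon \cite{universal}.

\end{document}
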